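\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,url}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Clo}{\mathrm{Clo}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\KK}{{\mathbb K}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\va}{\boldsymbol{a}}
\newcommand{\vc}{\boldsymbol{c}}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\vx}{\boldsymbol{x}}
\newcommand{\vy}{\boldsymbol{y}}
\newcommand{\vo}{\mathbf{0}}

\title[Multipliers of clones on $\ZZ_s$]{Multipliers and the clones above a squarefree abelian group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $s=p_1\cdots p_m$ be squarefree. Fioravanti proved that a clone on $\ZZ_s$ containing the addition is determined by $p_i+1$ linearly closed clonoids for each prime $p_i$, and deduced that there are only finitely many such clones. We give a short, self-contained proof. The functions $\mu$ for which $\mu\cdot z$ lies in the clone form a ring, and one interpolation formula reduces this ring to polynomials in a single variable. The proof also lowers the bound on the arity of the generators of these clones from $\max(p_1,\dots,p_m)$ to $2$.
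\end{abstract}

\maketitle

\section{Introduction}

The clones on a two-element set were listed by E. Post \cite{Pos}. On larger sets one usually studies a part of the clone lattice, for instance the clones that contain a given group operation. This paper concerns the lattice $\LL(\ZZ_s,+)$ of clones that contain $\Clo(\ZZ_s,+)$, for squarefree $s$. Its purpose is to simplify the proof of S. Fioravanti's theorem on this lattice \cite{Fio.EAS}.

The question was first studied for clones that also contain all constants. P. Idziak \cite{Idz} and A. Bulatov \cite{Bul} found infinitely many of them for abelian groups whose order is not squarefree. E. Aichinger and P. Mayr \cite{AM} treated groups of order $pq$. Mayr \cite{May} then showed that, for a group of squarefree order, such a clone is determined by its binary part. Without constants, S. Kreinecker \cite{Kre} described the sets of functions on $\ZZ_p$ that are closed under composition with linear maps on both sides. Fioravanti combined Kreinecker's method with the following notion, which we recall from \cite[Definition 1.1]{Fio.CSOF2} in the case that we need.

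\begin{Def}\label{DefClonoid}
Let $p$ be a prime and let the ring $\KK$ be a finite product of finite fields. A \emph{$(\ZZ_p,\KK)$-linearly closed clonoid} is a non-empty set $V$ of functions $\KK^n\to\ZZ_p$, $n\in\NN$, whose $n$-ary parts $V^{[n]}$ satisfy:
\begin{enumerate}
\item[(1)] each $V^{[n]}$ is closed under $\ZZ_p$-linear combinations;
\item[(2)] if $r\in V^{[n]}$ and $B\in\KK^{n\times l}$, then $\vy\mapsto r(B\vy)$ lies in $V^{[l]}$.
\end{enumerate}
The lattice of these clonoids is denoted by $\LL(\ZZ_p,\KK)$.
\end{Def}

Throughout, $s=p_1\cdots p_m$ is a product of distinct primes and $\FF_i=\prod_{j\neq i}\ZZ_{p_j}$. The main result is \cite[Theorem 1.2]{Fio.EAS}, which we prove in the following form.

\begin{Thm}\label{ThmMain}
There is a function
\[
\rho\colon \LL(\ZZ_s,+)\longrightarrow\prod_{i=1}^m\LL(\ZZ_{p_i},\FF_i)^{p_i+1}
\]
such that $C\subseteq D$ if and only if $\rho(C)\leq\rho(D)$ componentwise. In particular, $\rho$ is injective.
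\end{Thm}

The only earlier proof that we know is the one in \cite[Section 5]{Fio.EAS}. It introduces clonoids of formal polynomials, isolates and multilinearizes monomials by three inductive arguments, and transfers the outcome to functions. It then reduces total degrees modulo $p_i-1$ by composing monomials with themselves.

Our proof, completed in Section \ref{SecMain}, uses no induction, no formal polynomials and no total degrees. We pass from a clone $C$ to its \emph{multipliers}, the $\ZZ_{p_i}$-valued functions $\mu$ such that $\mu z\in C$ for a new variable $z$. Unlike the members of $C$, multipliers can be multiplied with each other, and a product formula (Lemma \ref{LemProduct}) recovers all of them from those with one variable over $\ZZ_{p_i}$. This also explains the exponent $p_i+1$. A polynomial function in one variable has $p_i$ coefficients, and one more clonoid records the members of $C$ with no variable over $\ZZ_{p_i}$.

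In Section \ref{SecBound} we derive three consequences. The first is the upper bound of \cite{Fio.EAS}.

\begin{Cor}\label{CorBound}
Let $N_i$ be the number of subspaces of a vector space of dimension $s/p_i$ over $\ZZ_{p_i}$. Then
\[
|\LL(\ZZ_s,+)|\leq\prod_{i=1}^m|\LL(\ZZ_{p_i},\FF_i)|^{p_i+1}\leq\prod_{i=1}^mN_i^{p_i+1}.
\]
\end{Cor}

The second improves the arity bound $\max(p_1,\dots,p_m)$ of \cite[Corollary 1.5]{Fio.EAS}. For abelian groups it removes the constants from Mayr's theorem.

\begin{Cor}\label{CorBinary}
Every clone in $\LL(\ZZ_s,+)$ is generated by its binary functions.
\end{Cor}

The third is the dichotomy of \cite[Theorem 1.6]{Fio.EAS}.

\begin{Thm}\label{ThmDichotomy}
For a finite abelian group $G$, the number of clones containing $\Clo(G,+,-,0)$ is finite exactly when $|G|$ is squarefree.
\end{Thm}

These consequences need the fact that the clonoids in Theorem \ref{ThmMain} are determined by their unary parts. This is the main theorem of \cite{Fio.CSOF2}, later extended to other modules in \cite{MW,FKR}. We prove it by an additive counterpart of the product formula, so none of our proofs depends on the papers cited. The embedding of clonoids into clones in \cite[Theorem 1.3]{Fio.EAS}, which gives a lower bound for $|\LL(\ZZ_s,+)|$, is a separate result that we neither use nor revisit.

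\section{Preliminaries and notation}\label{SecPrelim}

We write $[n]=\{1,\dots,n\}$ and $[n]_0=\{0,\dots,n\}$. Vectors are set in boldface, and $\vx^{\va}=x_1^{a_1}\cdots x_k^{a_k}$, where $0^0=1$. For a prime $p$, the functions $\vx^{\va}$ with $\va\in[p-1]_0^k$ form a basis of the space of all functions $\ZZ_p^k\to\ZZ_p$. Thus every $f\colon\ZZ_p^k\times\KK^n\to\ZZ_p$ has a unique expansion
\begin{equation}\label{EqExpansion}
f(\vx,\vy)=\sum_{\va\in[p-1]_0^k}r_{\va}(\vy)\,\vx^{\va}
\end{equation}
with $r_{\va}\colon\KK^n\to\ZZ_p$. We call the summands the \emph{monomials} of $f$.

A \emph{line} is a one-dimensional subspace. We fix a set $P(\ZZ_p^k)$ consisting of one non-zero vector from each line of $\ZZ_p^k$. In sums and products, $\lambda$ ranges over the linear forms on the space in question.

Splitting a function into its restrictions to lines is the method of \cite{Fio.CSOF,Fio.CSOF2} for fields of different characteristic. In equal characteristic the same can be done with products.

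\begin{Lem}\label{LemProduct}
Let $g\colon\ZZ_p^k\to\ZZ_p$ satisfy $g(\vo)=0$. Then
\[
g(\vx)=\sum_{\vv\in P(\ZZ_p^k)}\ \prod_{\lambda(\vv)=1}g\bigl(\lambda(\vx)\vv\bigr).
\]
\end{Lem}

\begin{proof}
Both sides vanish at $\vo$, so let $\vx\neq\vo$. Then $\vx$ lies on the line of exactly one $\vv\in P(\ZZ_p^k)$. For this $\vv$, the condition $\lambda(\vv)=1$ gives $\lambda(\vx)\vv=\vx$, so the product is $g(\vx)^{p^{k-1}}=g(\vx)$. For any other $\vv$, some $\lambda$ has $\lambda(\vv)=1$ and $\lambda(\vx)=0$, so the product has the factor $g(\vo)=0$.
\end{proof}

\section{Facts about clones}\label{SecFacts}

Fix $C\in\LL(\ZZ_s,+)$ and $i\in[m]$, and put $p=p_i$ and $\KK=\FF_i$ (the zero ring if $m=1$). We identify the ring $\ZZ_s$ with $\ZZ_p\times\KK$, and $\ZZ_p$ with $\ZZ_p\times\{0\}$. The variables $x_l,t,z$ range over $\ZZ_p$, and the variables $y_l$ range over $\KK$.

All functions in this section take values in $\ZZ_p$. For $f\colon\ZZ_p^k\times\KK^n\to\ZZ_p$ we write $f\in C$ if $C$ contains the operation
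\[
\bigl((x_1,y_1),\dots,(x_N,y_N)\bigr)\mapsto\bigl(f(x_1,\dots,x_k,y_1,\dots,y_n),0\bigr),
\]
where $N\geq k,n$. The choice of $N$ is irrelevant, since dummy arguments can be added and deleted in a clone.

The clone $C$ contains all linear forms over $\ZZ_s$. Hence the functions $f\in C$ are closed under $\ZZ_p$-linear combinations. They are also closed under the \emph{linear substitutions} $f(\vx,\vy)\mapsto f(A\vx,B\vy)$, where $A$ is a matrix over $\ZZ_p$ and $B$ is a matrix over $\KK$. Indeed, after padding with zeros, the pair $(A,B)$ is a matrix over $\ZZ_s$.

The first lemma is the standard Vandermonde argument.

\begin{Lem}\label{LemMonomials}
If $f\in C$, then every monomial of $f$ is in $C$.
\end{Lem}

\begin{proof}
Expand $f$ as in \eqref{EqExpansion}. For each $\vc\in\ZZ_p^k$ we have
\[
f(c_1x_1,\dots,c_kx_k,\vy)=\sum_{\va}\vc^{\va}\cdot r_{\va}(\vy)\vx^{\va}\in C.
\]
The square matrix $(\vc^{\va})_{\vc,\va}$ is invertible, because its columns are the basis functions of Section \ref{SecPrelim}. So each monomial of $f$ is a linear combination of these members of $C$.
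\end{proof}

\begin{Def}
A function $\mu(\vx,\vy)$ is a \emph{multiplier} of $C$ if $\mu(\vx,\vy)\,z\in C$, where $z$ is a new variable over $\ZZ_p$. We denote the set of multipliers by $M(C)$.
\end{Def}

\begin{Lem}\label{LemRing}
If $\mu\in M(C)$ and $g\in C$, then $\mu g\in C$. Moreover, $M(C)$ is closed under products, linear combinations and linear substitutions.
\end{Lem}

\begin{proof}
Take for $z$ the $\ZZ_p$-component of an argument on which $\mu$ does not depend. Substituting $g$ for this argument in $\mu z$ gives $\mu g\in C$. The case $g=\mu'z$, with $\mu'\in M(C)$, shows that $\mu\mu'\in M(C)$. The other two closure properties are inherited from $C$.
\end{proof}

The next lemma shows that the multipliers account for all of $C$ except the functions of $\vy$ alone. Its proof uses, once, the substitution that is iterated in \cite[Lemma 3.9]{Kre} and \cite[Lemma 5.3]{Fio.EAS}.

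\begin{Lem}\label{LemDecomposition}
Every $f\in C$ can be written as $r(\vy)+\sum_{l}\mu_l(\vx,\vy)\,x_l$ with $r\in C$ and all $\mu_l\in M(C)$.
\end{Lem}

\begin{proof}
By Lemma \ref{LemMonomials} it suffices to treat a monomial $f=r_{\va}(\vy)\vx^{\va}$ with $\va\neq\vo$. Choose $l$ with $a_l\neq0$ and lower the exponent of $x_l$ by one to obtain $\mu$ with $f=\mu x_l$. Substituting $x_l+z$ for $x_l$ in $f$ gives a member of $C$ that has $a_l\mu z$ among its monomials. Since $0<a_l<p$, Lemma \ref{LemMonomials} yields $\mu z\in C$.
\end{proof}

\section{Embedding of the clones}\label{SecMain}

For $C\in\LL(\ZZ_s,+)$ and $i\in[m]$ we define, with the conventions of Section \ref{SecFacts},
\begin{align*}
\rho_{(i,0)}(C)&:=\{r\mid r(\vy)\in C\},\\
\rho_{(i,j)}(C)&:=\{r\mid r(\vy)\,t^{j-1}z\in C\}\qquad(j\in[p_i]),
\end{align*}
where $r$ ranges over the functions $\FF_i^n\to\ZZ_{p_i}$, $n\in\NN$. These sets contain the zero functions and inherit closure under linear combinations and linear substitutions from $C$. So they belong to $\LL(\ZZ_{p_i},\FF_i)$. Let $\rho(C)$ be the family of all $\rho_{(i,j)}(C)$ with $i\in[m]$ and $j\in[p_i]_0$.

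\begin{proof}[Proof of Theorem \ref{ThmMain}]
Clearly $C\subseteq D$ implies $\rho(C)\leq\rho(D)$. Assume conversely that $\rho(C)\leq\rho(D)$. Fix $i$ and put $p=p_i$. We first show that $M(C)\subseteq M(D)$.

Suppose that $\mu\in M(C)$ has a single variable $t$ over $\ZZ_p$, and write $\mu=\sum_{j=1}^{p}r_j(\vy)t^{j-1}$. Lemma \ref{LemMonomials}, applied to $\mu z$, gives $r_j\in\rho_{(i,j)}(C)\subseteq\rho_{(i,j)}(D)$ for all $j\in[p]$. Hence $\mu\in M(D)$.

Now let $\mu(x_1,\dots,x_k,\vy)\in M(C)$ be arbitrary, and put $\nu(\vx,\vy):=\mu(\vx,\vy)-\mu(\vo,\vy)$. Lemma \ref{LemProduct}, applied for each fixed $\vy$, gives
\[
\mu(\vx,\vy)=\mu(\vo,\vy)+\sum_{\vv\in P(\ZZ_p^k)}\ \prod_{\lambda(\vv)=1}\nu\bigl(\lambda(\vx)\vv,\vy\bigr).
\]
By Lemma \ref{LemRing}, the functions $\mu(\vo,\vy)$ and $\nu(t\vv,\vy)$ of $(t,\vy)$ lie in $M(C)$, so by the previous paragraph they lie in $M(D)$. The formula builds $\mu$ from them by linear substitutions, products and sums. Hence $\mu\in M(D)$, again by Lemma \ref{LemRing}.

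Since also $\rho_{(i,0)}(C)\subseteq\rho_{(i,0)}(D)$, Lemma \ref{LemDecomposition} shows that $D$ contains every member of $C$ with values in $\ZZ_{p_i}$. This holds for all $i$. Finally, write $1=e_1+\dots+e_m$ in $\ZZ_s$ with $e_i\in\ZZ_{p_i}$. Any operation $f\in C$ is the sum of the operations $e_if\in C$, and $e_if$ has values in $\ZZ_{p_i}$. Therefore $f\in D$.
\end{proof}

\begin{Rem}
In \cite{Fio.EAS} the clonoid $\rho_{(i,j)}(C)$ is defined by the condition $r(\vy)x_1\cdots x_j\in C$. This gives the same function $\rho$. For $j\leq1$ there is nothing to check. For $2\leq j\leq p_i$, identifying variables turns $rx_1\cdots x_j$ into $rt^{j-1}z$. Conversely, $(j-1)!\,rx_1\cdots x_j$ is a monomial of $r\cdot(x_1+\dots+x_{j-1})^{j-1}x_j$.
\end{Rem}

\section{A general bound}\label{SecBound}

To count clonoids we use an additive version of Lemma \ref{LemProduct}. It is a closed form of the recursive construction in \cite[Lemma 3.3]{Fio.CSOF2}. The idea of seeking one linear identity that holds for all functions at once is due to P. Mayr and P. Wynne \cite{MW} and is developed in \cite{FKR}.

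\begin{Lem}\label{LemSum}
Let $p\neq q$ be primes and let $g\colon\ZZ_q^n\to\ZZ_p$. Then
\[
g(\vy)=g(\vo)+q^{1-n}\sum_{\vv\in P(\ZZ_q^n)}\Bigl(\sum_{\lambda(\vv)=1}g\bigl(\lambda(\vy)\vv\bigr)-\sum_{\lambda(\vv)=0}g\bigl(\lambda(\vy)\vv\bigr)\Bigr).
\]
\end{Lem}

\begin{proof}
If $\vy$ lies on the line of $\vv$, the bracket equals $q^{n-1}(g(\vy)-g(\vo))$. Otherwise the linear map $\lambda\mapsto(\lambda(\vv),\lambda(\vy))$ is onto $\ZZ_q^2$, so it takes every value equally often and the two inner sums cancel. A non-zero $\vy$ lies on exactly one line, and for $\vy=\vo$ all brackets vanish.
\end{proof}

\begin{Lem}[{\cite[Theorem 1.2]{Fio.CSOF2}}]\label{LemUnary}
Let $V,W\in\LL(\ZZ_{p_i},\FF_i)$. If $V^{[1]}\subseteq W^{[1]}$, then $V\subseteq W$.
\end{Lem}

\begin{proof}
Lemma \ref{LemSum} writes $g(\vy)$ as a linear combination of terms $g(\lambda(\vy)\vv)$, with coefficients that do not depend on $g$. (The term $g(\vo)$ is the case $\lambda=0$.) Let $r\in V^{[n]}$ and split its argument $\vy\in\FF_i^n$ into blocks $\vy_j\in\ZZ_{p_j}^n$, $j\neq i$. Applying the lemma to each block in turn, we write $r$ as a linear combination of functions
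\[
\vy\mapsto r\bigl((\lambda_j(\vy_j)\vv_j)_{j\neq i}\bigr)=r\bigl(\Lambda(\vy)\vv\bigr),
\]
where $\vv=(\vv_j)_{j\neq i}\in\FF_i^n$ and $\Lambda=(\lambda_j)_{j\neq i}$ is a linear form over $\FF_i$. The unary function $u\mapsto r(u\vv)$ lies in $V$, hence in $W$. Substituting $\Lambda(\vy)$ for $u$ shows that the displayed functions lie in $W$. Thus $r\in W$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorBound}]
The first inequality follows from Theorem \ref{ThmMain}. By Lemma \ref{LemUnary}, a clonoid in $\LL(\ZZ_{p_i},\FF_i)$ is determined by its unary part, which is a subspace of $\ZZ_{p_i}^{\FF_i}$. This gives the second.
\end{proof}

For $m\geq2$ one may replace $N_i$ by $N_i-1$, as in \cite[Corollary 5.8]{Fio.EAS}. Indeed, the span of the characteristic function of $\{0\}$ is not closed under the substitution $y\mapsto0$, so it is not a unary part.

\begin{proof}[Proof of Corollary \ref{CorBinary}]
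Let $D$ be the clone generated by the binary members of $C\in\LL(\ZZ_s,+)$. It contains $+$. If $r\in\rho_{(i,j)}(C)$ is unary, then $r(y_1)x_1^{j-1}x_2$, or $r(y_1)$ when $j=0$, is a binary member of $C$. Hence $r\in\rho_{(i,j)}(D)$. Lemma \ref{LemUnary} gives $\rho(C)\leq\rho(D)$, and Theorem \ref{ThmMain} gives $C\subseteq D$.
\end{proof}

The arity $2$ is optimal, since unary functions do not generate $+$. For the infinite half of the dichotomy we use a known construction; see \cite{Idz,Kre,MW}.

\begin{proof}[Proof of Theorem \ref{ThmDichotomy}]
An abelian group of squarefree order is trivial or isomorphic to some $\ZZ_s$, so Corollary \ref{CorBound} settles this case.

Suppose that $p^2$ divides $|G|$ for a prime $p$. Choose a surjective homomorphism $\varphi\colon G\to\ZZ_p$. Its kernel has order divisible by $p$, so it contains an element $c$ of order $p$. For $d\in\NN$ let $C_d$ consist of all operations
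\[
(u_1,\dots,u_n)\mapsto\ell(u_1,\dots,u_n)+h\bigl(\varphi(u_1),\dots,\varphi(u_n)\bigr)\,c,
\]
where $\ell$ is a linear form over $\ZZ$ and $h$ is a polynomial over $\ZZ_p$ of total degree at most $d$. Since $\varphi(c)=0$, composing such operations only substitutes linear forms into the polynomials $h$ and takes linear combinations of them. Thus $C_1\subseteq C_2\subseteq\cdots$ are clones containing $\Clo(G,+,-,0)$.

Let $n=d+1$ and choose $w\in G$ with $\varphi(w)=1$. Every $n$-ary $f\in C_d$ is a sum of functions that each ignore some argument, so
\[
\sum_{\varepsilon\in\{0,1\}^n}(-1)^{\varepsilon_1+\dots+\varepsilon_n}f(\varepsilon_1w,\dots,\varepsilon_nw)=0.
\]
For the operation $\varphi(u_1)\cdots\varphi(u_n)\,c$ in $C_{d+1}$, this sum is $\pm c\neq0$. Hence the chain is strictly increasing.
\end{proof}

\begin{thebibliography}{FKR26}

\bibitem[AM07]{AM}
E. Aichinger and P. Mayr.
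\newblock Polynomial clones on groups of order $pq$.
\newblock {\em Acta Math. Hungar.}, 114(3):267--285, 2007.

\bibitem[Bul02]{Bul}
A. A. Bulatov.
\newblock Polynomial clones containing the Mal'tsev operation of the groups $\ZZ_{p^2}$ and $\ZZ_p\times\ZZ_p$.
\newblock {\em Mult.-Valued Log.}, 8(2):193--221, 2002.

\bibitem[Fio19]{Fio.CSOF}
S. Fioravanti.
\newblock Closed sets of finitary functions between finite fields of coprime order.
\newblock arXiv:1910.11759, 2019.

\bibitem[Fio20a]{Fio.CSOF2}
S. Fioravanti.
\newblock Closed sets of finitary functions between products of finite fields of coprime order.
\newblock arXiv:2009.02237, 2020.

\bibitem[Fio20b]{Fio.EAS}
S. Fioravanti.
\newblock Expansions of abelian squarefree groups.
\newblock arXiv:2009.08256, 2020.

\bibitem[FKR26]{FKR}
S. Fioravanti, M. Kompatscher, and B. Rossi.
\newblock Clonoids over vector spaces.
\newblock arXiv:2602.04034, 2026.

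\bibitem[Idz99]{Idz}
P. M. Idziak.
\newblock Clones containing Mal'tsev operations.
\newblock {\em Internat. J. Algebra Comput.}, 9(2):213--226, 1999.

\bibitem[Kre18]{Kre}
S. Kreinecker.
\newblock Closed function sets on groups of prime order.
\newblock arXiv:1810.09175, 2018.

\bibitem[May08]{May}
P. Mayr.
\newblock Polynomial clones on squarefree groups.
\newblock {\em Internat. J. Algebra Comput.}, 18(4):759--777, 2008.

\bibitem[MW23]{MW}
P. Mayr and P. Wynne.
\newblock Clonoids between modules.
\newblock arXiv:2307.00076, 2023.

\bibitem[Pos41]{Pos}
E. L. Post.
\newblock {\em The Two-Valued Iterative Systems of Mathematical Logic}.
\newblock Annals of Mathematics Studies 5. Princeton University Press, 1941.

\end{thebibliography}

\end{document}
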